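\documentclass[11pt,leqno]{article}
\usepackage{fullpage,amssymb,amsmath}
\title{Classification of simple Nambu-Poisson algebras\\ in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\def\m{\mathfrak{m}}
\def\cO{\mathcal{O}}
\def\hO{\widehat{\mathcal{O}}}
\def\hm{\widehat{\mathfrak{m}}}
\def\cN{\mathcal{N}}
\def\cL{\mathcal{L}}
\def\be{\mathbf{e}}
\def\id{\mathrm{id}}
\def\0{\bar{0}}
\def\1{\bar{1}}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
For $n>2$ we describe all simple (generalized) $n$-Nambu-Poisson algebras over an arbitrary field, with no finiteness or topological assumptions. They come from volume forms on Lie algebras of first order differential operators, except for one family of generalized ternary brackets in characteristic $2$. Outside this family, we list the linearly compact ones over an algebraically closed field of any characteristic. We also determine the simple superalgebras in characteristic $0$ or greater than $n$.
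\end{abstract}

\section*{Introduction}

The study of $n$-ary Poisson brackets goes back to Nambu \cite{N}, who based his mechanics with several Hamiltonians on the Jacobian determinant
\begin{equation}\label{jac}
\{f_1,\dots,f_n\}=\det(\partial_if_j)_{i,j=1}^n .
\end{equation}
This bracket is alternating and is a derivation in each argument. As Filippov \cite{F} showed, it also satisfies the Filippov-Jacobi identity
\begin{equation}\label{FJ}
\{a_1,\dots,a_{n-1},\{b_1,\dots,b_n\}\}=\sum_{i=1}^n\{b_1,\dots,\{a_1,\dots,a_{n-1},b_i\},\dots,b_n\}.
\end{equation}
Takhtajan \cite{T} took these three properties as the axioms of an {\em $n$-Nambu-Poisson algebra}. In a {\em generalized} $n$-Nambu-Poisson algebra the bracket is only required to be a first order differential operator in each argument. The basic example is Dzhumadildaev's bracket \cite{D}:
\begin{equation}\label{wr}
\{f_1,\dots,f_n\}=\det(\partial_{i-1}f_j)_{i,j=1}^n,\qquad\mbox{where }\partial_0=\id .
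\end{equation}

Cantarini and Kac \cite{CK2} classified the simple algebras of both kinds, for $n>2$, under three assumptions: the algebra is linearly compact, the base field $\F$ has characteristic $0$, and $\F$ is algebraically closed. The only Nambu-Poisson algebra is then $\F[[x_1,\dots,x_n]]$ with the bracket (\ref{jac}). In the generalized case, up to gauge equivalence, one has to add $\F[[x_1,\dots,x_{n-1}]]$ with the bracket (\ref{wr}). Their proof depends on the classification of simple linearly compact odd generalized Poisson superalgebras, which is available under the same three assumptions.

Simple algebras without a topology have been studied recently in characteristic $0$. Mashurov \cite{M} proved that the derived $n$-Lie algebra of a simple Nambu-Poisson algebra is simple modulo its central elements. Camacho, Cao, Omirov and Tan \cite{CCOT}, working over an algebraically closed field, extended this to generalized brackets. They also embedded the underlying $n$-Lie algebra into a formal Jacobian algebra over the field of fractions, and found when a multiple of (\ref{jac}) or (\ref{wr}), formed with commuting derivations of a domain, is simple.

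In this paper we determine the simple algebras with none of the three assumptions. Let $\F$ be a field of characteristic $p\geq 0$ and let $A$ be a unital commutative associative $\F$-algebra. A {\em volume pair of rank $n$} on $A$ consists of a Lie algebra $L$ of first order differential operators on $A$, which is a projective $A$-module of rank $n$ and leaves no non-trivial ideal invariant, and of a generator $\omega$ of $\wedge^nL^*$. For $f\in A$ define $\nabla f\in L^*$ by $(\nabla f)(X)=X(f)$, and define a bracket by
\begin{equation}\label{vol}
\nabla f_1\wedge\dots\wedge\nabla f_n=\{f_1,\dots,f_n\}\,\omega .
\end{equation}

\begin{theorem}\label{T1}
Let $\F$ be any field and let $n>2$.
\begin{itemize}
\item[a)] Formula (\ref{vol}) gives a bijection between volume pairs of rank $n$ on $A$ with $L\subset Der(A)$ and simple $n$-Nambu-Poisson structures on $A$.
\item[b)] If $(n,p)\neq(3,2)$, it gives a bijection between all volume pairs of rank $n$ on $A$ and simple generalized $n$-Nambu-Poisson structures on $A$.
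\item[c)] If $(n,p)=(3,2)$, the map in b) is injective, and the simple structures not in its image are the brackets
$f\pi(g,h)+g\pi(h,f)+h\pi(f,g)$,
where $\pi$ is a simple Poisson bracket on $A$ which does not satisfy the Pl\"ucker identity (\ref{pl}).
\end{itemize}
\end{theorem}

We call the algebras in c) {\em exceptional}. The module $L$ need not be free, so that a simple bracket need not be given by a single determinant, even over $\mathbb{C}$ (Example \ref{nonfree}).

In the linearly compact case the volume pairs can be listed. For $p>0$ and $N=(N_1,\dots,N_m)$, where $1\leq N_1\leq\dots\leq N_m\leq\infty$, let $\cO(N)$ be the algebra of formal series in the divided power monomials $x^{(a)}$ with $a_i<p^{N_i}$ (see Section \ref{divided}). We say that $N$ is {\em finite} if $N_m<\infty$. In this case $x^{(\tau)}$, with $\tau_i=p^{N_i}-1$, is the monomial of highest degree.

\begin{theorem}\label{T2}
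Let $n>2$.
\begin{itemize}
\item[a)] If $p=0$, the simple linearly compact $n$-Nambu-Poisson algebras are, up to isomorphism, the algebras $\K[[x_1,\dots,x_n]]$ with the bracket (\ref{jac}), where $\K$ is a finite extension of $\F$.
\item[b)] If $p>0$ and $\F$ is algebraically closed, every simple linearly compact $n$-Nambu-Poisson algebra is isomorphic to exactly one of the algebras $\cO(N_1,\dots,N_n)$ with the bracket
\begin{equation}\label{jacp}
\{f_1,\dots,f_n\}=(1-cx^{(\tau)})\det(\partial_if_j)_{i,j=1}^n,
\end{equation}
where $c=0$ if $N_n=\infty$; $c\in\{0,1\}$ if $N_1<N_n<\infty$; and $c\in\F$ if $N_1=N_n<\infty$.
\end{itemize}
\end{theorem}

Thus the uniqueness found in \cite{CK2} is lost in positive characteristic: there are finite-dimensional simple algebras, and they even occur in one-parameter families. For generalized brackets the list also depends on whether $p$ divides $n-1$.

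\begin{theorem}\label{T3}
Let $n>2$ and let $A$ be a non-exceptional simple linearly compact generalized $n$-Nambu-Poisson algebra.
\begin{itemize}
\item[a)] If $p=0$, then $A$ is gauge equivalent to $\K[[x_1,\dots,x_n]]$ with the bracket (\ref{jac}) or to $\K[[x_1,\dots,x_{n-1}]]$ with the bracket (\ref{wr}), where $\K$ is a finite extension of $\F$.
\item[b)] If $p>0$ and $\F$ is algebraically closed, then $A$ is gauge equivalent to exactly one of the following simple algebras:
\begin{itemize}
\item[i)] $\cO(N_1,\dots,N_n)$ with the bracket (\ref{jacp});
\item[ii)] $\cO(N_1,\dots,N_n)$ with the bracket (\ref{jacp}) in which one operator $\partial_k$ is replaced by $\partial_k+x_k^{(p^{N_k}-1)}$, where $N_k<\infty$ and $k$ is the first index with this value of $N_k$;
\item[iii)] $\cO(N_1,\dots,N_{n-1})$ with the bracket (\ref{wr}) multiplied by $1-cx^{(\tau)}$.
\end{itemize}
Here $c\in\{0,1\}$. The value $c=1$ is allowed in i) when $N$ is finite, and in ii) and iii) when $N$ is finite and $p$ divides $n-1$.
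\end{itemize}
\end{theorem}

The same method applies to superalgebras, where we take the bracket to be even. Again no topology is needed.

\begin{theorem}\label{T4}
Let $n>2$, and let $p=0$ or $p>n$. Simple generalized $n$-Nambu-Poisson superalgebras with non-zero odd part exist only for even $n$. They are the Grassmann algebras $\K[\xi]=\K\oplus\K\xi$ over field extensions $\K$ of $\F$, with the brackets
\begin{equation}\label{grass}
\{f_1,\dots,f_n\}=\kappa\,\frac{\partial f_1}{\partial\xi}\cdots\frac{\partial f_n}{\partial\xi},\qquad\kappa\in\K^\times .
\end{equation}
\end{theorem}

The statement fails for every odd prime $p\leq n$ (Example \ref{smallp}).

Our starting point is a quadratic identity of the kind found by Takhtajan \cite{T}. On a smooth manifold it forces a Nambu-Poisson tensor to be decomposable \cite{AG,G,Na}, and generalized brackets on manifolds were analysed in \cite{MVV,H,MM}. Dzhumadildaev \cite{D} proved an algebraic version of decomposability for Nambu-Poisson algebras with $n=3$ and $p\neq 2,3$. We give an argument which works for all $n>2$ over any local ring, so that nilpotent elements and small primes cause no difficulty. Formula (\ref{vol}) is a coordinate-free extension of the determinant constructions of \cite{F}, \cite{D} and \cite[Appendix A]{CK1}.

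Sections \ref{divided} and \ref{forms} draw on the theory of modular Lie algebras of Cartan type. For finite $N$, Proposition \ref{DP} is due to Kuznetsov \cite{Ku} (see also \cite{W1}), normal forms of volume forms were found by Tyurin \cite{Ty} and Wilson \cite{W2}, and closed $1$-forms are treated by Skryabin \cite[\S1]{S}. We include proofs, since we need infinite $N$, volume forms up to isomorphism without a scalar factor, and the simultaneous reduction of a $1$-form and a volume form.

Unless otherwise stated, the field $\F$ is arbitrary and $n>2$.

\section{Nambu-Poisson algebras}

Let $A$ be a unital commutative associative algebra. A linear map $X:A\to A$ is a {\em generalized derivation} if $\bar X=X-X(1)$ is a derivation; here elements of $A$ act on $A$ by multiplication. Generalized derivations form a Lie algebra and an $A$-module $GDer(A)=A\oplus Der(A)$. The map $X\mapsto\bar X$ respects both structures, and
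\begin{equation}\label{LR}
[fX,gY]=fg[X,Y]+f\bar X(g)Y-g\bar Y(f)X .
\end{equation}
An ideal of $A$ is invariant under $X$ if and only if it is invariant under $\bar X$. For $L\subset GDer(A)$, we call $A\neq 0$ {\em $L$-simple} if its only $L$-invariant ideals are $0$ and $A$.

\begin{definition}
Let $n\geq 2$. A generalized $n$-Nambu-Poisson algebra is an algebra $A$ as above with an alternating $n$-linear bracket which satisfies (\ref{FJ}) and for which all operators
$$X_a=\{a_1,\dots,a_{n-1},\,\cdot\,\},\qquad a\in A^{n-1},$$
are generalized derivations. If all $X_a$ are derivations, it is an $n$-Nambu-Poisson algebra. It is simple if the bracket is non-zero and $A$ is $L(A)$-simple, where $L(A)=\sum_aAX_a$.
\end{definition}

By (\ref{FJ}) and (\ref{LR}), $L(A)$ is a Lie algebra. In a simple algebra the values of the bracket generate the unit ideal, because the ideal they generate is invariant.

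\begin{remark}\em
For $\varphi\in A^\times$ and $X\in GDer(A)$ we have $\varphi^{-1}\circ X\circ\varphi=X+\varphi^{-1}\bar X(\varphi)$. Hence the bracket $\varphi^{-1}\{\varphi f_1,\dots,\varphi f_n\}$ defines a generalized $n$-Nambu-Poisson algebra $A^\varphi$. As in \cite{CK2}, algebras isomorphic to some $A^\varphi$ are called {\em gauge equivalent} to $A$.
\end{remark}

Let $\delta:A\to\Omega$ be the universal derivation into the module of K\"ahler differentials. Put $J=A\be\oplus\Omega$, where $\be$ is a free generator, and $j(f)=f\be+\delta f$. The elements $j(f)$ generate $J$, and composition with $j$ identifies $\mathrm{Hom}_A(J,A)$ with $GDer(A)$. In the same way, an alternating bracket which is a generalized derivation in each argument corresponds to an alternating $A$-multilinear form $\mu$ on $J$:
$$\{f_1,\dots,f_n\}=\mu(jf_1,\dots,jf_n).$$
We write $\iota$ for contraction, and $\ker\mu=\{v\in J\mid\iota_v\mu=0\}$. If $b$ is an $n$-tuple, $b[i\to v]$ denotes $b$ with the $i$-th entry replaced by $v$. Thus $(X\wedge\iota_v\mu)(b)=\sum_iX(b_i)\mu(b[i\to v])$ for $b\in J^n$.

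For $X\in GDer(A)$ and $f_i\in A$ set
$$\Phi_X(f_1,\dots,f_n)=X\{f_1,\dots,f_n\}-\sum_i\{f_1,\dots,Xf_i,\dots,f_n\}.$$
Identity (\ref{FJ}) says that $\Phi_{X_a}=0$. Since $j(fh)=fj(h)+h\,\delta f$, we have
\begin{equation}\label{Phi}
\Phi_{fX}=f\Phi_X-X\wedge\iota_{\delta f}\mu .
\end{equation}

If $\pi$ is an alternating $(n-1)$-ary bracket which is a derivation in each argument, we put, following \cite{D},
$$\pi^+(f_1,\dots,f_n)=\sum_i(-1)^{i-1}f_i\,\pi(f_1,\dots,\widehat{f_i},\dots,f_n).$$
The corresponding form on $J$ is $\id\wedge\pi$. Since $\pi=\pi^+(1,\dots)$, the brackets $\pi$ and $\pi^+$ have the same invariant ideals.

\begin{lemma}\label{ternary}
Let $\pi$ be a Poisson bracket. If $p=2$, then $\pi^+$ satisfies (\ref{FJ}). If $p\neq2$, it satisfies (\ref{FJ}) if and only if
\begin{equation}\label{pl}
\pi(f,g)\pi(u,v)=\pi(f,u)\pi(g,v)-\pi(f,v)\pi(g,u)\qquad\mbox{for all }f,g,u,v\in A.
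\end{equation}
\end{lemma}
{\bf Proof.} Let $H_f=\pi(f,\cdot)$ and $\mu=\id\wedge\pi$. Then $X_{f,g}=fH_g-gH_f+\pi(f,g)\id$. Moreover $\Phi_{H_f}=0$, $\Phi_{\id}=-2\mu$ and $\iota_{\delta f}\mu=-\id\wedge H_f$. By (\ref{Phi}),
$$\Phi_{X_{f,g}}=2\,\id\wedge\big(H_f\wedge H_g-\pi(f,g)\pi\big).$$
This vanishes if $p=2$ or if (\ref{pl}) holds. For the converse evaluate it on $(1,u,v)$.
\hfill$\Box$

\begin{example}\em
Let $p=2$. The Poisson bracket $\pi=\partial_1\wedge\partial_2+\partial_3\wedge\partial_4$ on $\F[x_1,\dots,x_4]/(x_1^2,\dots,x_4^2)$ is simple and does not satisfy (\ref{pl}). Hence $\pi^+$ defines an exceptional algebra.
\end{example}

\section{The main construction}

\begin{definition}\label{pair}
A volume pair of rank $n\geq 1$ on $A$ is a pair $(L,\omega)$ with the following properties:
\begin{itemize}
\item[V1)] $L$ is a Lie subalgebra and an $A$-submodule of $GDer(A)$, finitely generated and projective of constant rank $n$;
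\item[V2)] $A$ is $L$-simple;
\item[V3)] $\omega$ is a free generator of $\wedge^nL^*$, where $L^*=\mathrm{Hom}_A(L,A)$.
\end{itemize}
\end{definition}

\begin{lemma}\label{generate}
If $L$ satisfies V1) and V2) for some $n\geq 1$, then the elements $\nabla f$ generate $L^*$.
\end{lemma}
{\bf Proof.} Let $I_r$ be the ideal generated by all $\det(X_if_j)_{i,j=1}^r$ with $X_i\in L$ and $f_j\in A$, and let $I_0=A$. The identity
$$\bar Y(Xf)=[Y,X]f+X(Yf)-Y(1)Xf$$
shows that $I_r$ is $L$-invariant, hence equal to $0$ or $A$.

Suppose that $I_r=A$ and $I_{r+1}=0$ for some $r<n$. Choose a maximal ideal $\m$ and elements $X_1,\dots,X_n\in L$ forming a basis of $L_\m$. After renumbering them, we have $\det(X_if_j)_{i,j=1}^r\notin\m$ for some $f_1,\dots,f_r$. Expand $\det(X_if_j)_{i,j=1}^{r+1}=0$ along the last column, with $f_{r+1}$ arbitrary. This gives a relation $\sum_{i\leq r+1}c_iX_i=0$ with $c_{r+1}\notin\m$, a contradiction.

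Hence $I_n=A$. Thus for each $\m$ some $\nabla f_1,\dots,\nabla f_n$ form a basis of $L^*_\m$.
\hfill$\Box$

\begin{proposition}\label{construct}
For every volume pair $(L,\omega)$ of rank $n$, formula (\ref{vol}) makes $A$ a simple generalized $n$-Nambu-Poisson algebra $\cN(L,\omega)$, and $L(A)=L$.
\end{proposition}
{\bf Proof.} Let $L$ act on $A$ by the derivations $\bar X$. Then $\wedge L^*$ carries the usual operators $d$, $\iota_X$ and $\cL_X=d\iota_X+\iota_Xd$ \cite{R}. The form $\theta=\nabla1$ is closed, because $[X,Y](1)=\bar X(Y(1))-\bar Y(X(1))$. Since $\nabla f=df+f\theta$, we get
\begin{equation}\label{cartan}
d\nabla f=-\theta\wedge\nabla f,\qquad \cL_X\nabla f=\nabla(Xf)-\theta(X)\nabla f .
\end{equation}

The map $X\mapsto\iota_X\omega$ is an isomorphism $L\to\wedge^{n-1}L^*$, and $\beta\wedge\iota_X\omega=\beta(X)\omega$ for $\beta\in L^*$. It follows that $X=X_a$ is the element of $L$ determined by
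$$\iota_X\omega=(-1)^{n-1}\nabla a_1\wedge\dots\wedge\nabla a_{n-1}.$$
By Lemma \ref{generate} these elements generate $L$. It remains to prove (\ref{FJ}). By (\ref{cartan}),
$$\cL_X\omega=d\iota_X\omega=-(n-1)\,\theta\wedge\iota_X\omega=-(n-1)\theta(X)\omega .$$
Put $u=\{b_1,\dots,b_n\}$ and apply $\cL_X$ to $\nabla b_1\wedge\dots\wedge\nabla b_n=u\omega$. We obtain
$$\sum_i\{b_1,\dots,Xb_i,\dots,b_n\}-n\theta(X)u=\bar X(u)-(n-1)\theta(X)u .$$
Since $\bar X(u)+\theta(X)u=X(u)$, this is (\ref{FJ}).
\hfill$\Box$

\begin{remark}\label{types}\em
Let $T=\{\bar X\mid X\in L\}$. The ideal $L\cap A$ is invariant, since $[X,f]=\bar X(f)$. So there are two types of volume pairs.
\begin{itemize}
\item[-] {\em Type $S$}: $L\cap A=0$. Then $T\cong L$ has rank $n$ and $L=\{D+\theta(D)\mid D\in T\}$, where $\theta\in T^*$ is an arbitrary closed $1$-form. The pair is described by $(T,\theta,\omega)$. It gives a Nambu-Poisson algebra exactly when $\theta=0$.
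\item[-] {\em Type $W$}: $L=A\oplus T$, where $T$ has rank $n-1$. We identify $\wedge^nL^*$ with $\wedge^{n-1}T^*$, so the pair is described by $(T,\omega)$. The bracket is $\pi^+$, where $df_1\wedge\dots\wedge df_{n-1}=\pi(f_1,\dots,f_{n-1})\omega$.
\end{itemize}
By (\ref{vol}), $\cN(L,\omega)^\varphi=\cN(\varphi^{-1}L\varphi,\varphi^{1-n}\omega)$, the two modules being identified by conjugation. In type $W$ this conjugation is an automorphism of $L$ of determinant $1$. Hence a gauge transformation preserves the type and $T$, and acts in the two types by
\begin{equation}\label{gauge}
(\theta,\omega)\mapsto(\theta+\varphi^{-1}d\varphi,\ \varphi^{1-n}\omega)\qquad\mbox{and}\qquad\omega\mapsto\varphi^{1-n}\omega .
\end{equation}
\end{remark}

\begin{example}\label{nonfree}\em
Let $A$ be the coordinate ring of a smooth connected complex affine variety of dimension $n$ with a volume form $\omega$. Then $(Der(A),\omega)$ is a volume pair. If the bracket had the form $h\det(D_if_j)$ with $h\in A$ and $D_i\in Der(A)$, the $D_i$ would generate $L(A)=Der(A)$, and the tangent bundle would be trivial.

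This fails for the $4$-dimensional symplectic variety $SL_3/GL_2$. It is homotopy equivalent to $\mathbb{P}^2$, and its tangent bundle corresponds to the sum of the tangent and cotangent bundles of $\mathbb{P}^2$, whose second Chern number is $-3$. Products with affine spaces give examples for all $n\geq4$.
\end{example}

We now show how to recover a volume pair from a simple algebra. In the next three lemmas $A$ is a generalized $n$-Nambu-Poisson algebra with form $\mu$.

\begin{lemma}\label{quadratic}
For all $\alpha,\beta\in\Omega$, $c\in J^{n-2}$ and $b\in J^n$ one has
\begin{equation}\label{Q}
\sum_i\mu(c,\alpha,b_i)\,\mu(b[i\to\beta])+\sum_i\mu(c,\beta,b_i)\,\mu(b[i\to\alpha])=0 .
\end{equation}
\end{lemma}
{\bf Proof.} For $a\in A^{n-2}$ we have $X_{a,fg}=fX_{a,g}+gX_{a,f}-fgX_{a,1}$. Apply $\Phi$ to both sides. Using (\ref{FJ}), (\ref{Phi}) and $\delta(fg)=f\delta g+g\delta f$, we get
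$$(X_{a,f}-fX_{a,1})\wedge\iota_{\delta g}\mu+(X_{a,g}-gX_{a,1})\wedge\iota_{\delta f}\mu=0 .$$
This is (\ref{Q}) for $\alpha=\delta f$, $\beta=\delta g$ and $c_i=ja_i$. The general case follows by $A$-linearity.
\hfill$\Box$

\medskip

We say that $\mu$ is {\em decomposable at} a maximal ideal $\m$ if its localization $\mu_\m$ is an exterior product of $n$ linear forms on $J_\m$.

\begin{lemma}\label{local}
Let $n>2$, and suppose that $\mu(b)\notin\m$ for some $b\in\Omega^n$. Then
$J_\m=\bigoplus_iA_\m b_i\oplus\ker\mu_\m$. In particular, $\mu$ is decomposable at $\m$.
\end{lemma}
{\bf Proof.} Let $M=\{v\in J_\m\mid\mu(b[i\to v])=0\mbox{ for all }i\}$. Since $\mu(b)$ is invertible in $A_\m$, we have $J_\m=\bigoplus_iA_\m b_i\oplus M$. We must show that $M\subset\ker\mu_\m$.

Let $v\in M\cap\Omega_\m$. For $\alpha=v$ and $\beta=b_k$, identity (\ref{Q}) reduces to $\mu(c,v,b_k)\mu(b)=0$. Hence
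\begin{equation}\label{vb}
\mu(c,v,b_k)=0\qquad\mbox{for all }c\mbox{ and }k.
\end{equation}
Now let $w\in J_\m$, and apply (\ref{Q}) with $\alpha=v$ and $\beta=b_1$ to the tuple $b'=(w,b_2,\dots,b_n)$. Since $n>2$, each $b'[i\to v]$ contains $v$ and some $b_k$, so the second sum vanishes by (\ref{vb}). In the first sum only the term $\mu(c,v,w)\mu(b)$ survives. Thus $v\in\ker\mu_\m$.

Finally let $\be'$ be the projection of $\be$ to $M$. Since $\be'-\be\in\Omega_\m$, we have $M=A_\m\be'\oplus(M\cap\Omega_\m)$. So $J_\m$ is generated by the $b_i$, $\be'$ and $M\cap\Omega_\m$. The form $\iota_{\be'}\mu$ vanishes if one of its arguments is $\be'$ or lies in $M\cap\Omega_\m$. By the definition of $M$, it also vanishes if all its arguments are among the $b_i$. Hence $\be'\in\ker\mu_\m$.
\hfill$\Box$

\begin{lemma}\label{global}
If $A$ is simple and $\mu$ is decomposable at every maximal ideal, then $A=\cN(L,\omega)$ for some volume pair of rank $n$.
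\end{lemma}
{\bf Proof.} By Cramer's rule the identity
\begin{equation}\label{cramer}
\mu(b)\,\mu(c,v)=\sum_i\mu(c,b_i)\,\mu(b[i\to v]),\qquad b\in J^n,\ c\in J^{n-1},\ v\in J,
\end{equation}
holds in each $A_\m$, hence in $A$. Let $L=L(A)$, and write $1$ as a finite $A$-linear combination of brackets. The same combination of the identities (\ref{cramer}) provides finitely many $y_t\in A$ and $Y_t\in L$ such that $X=\sum_tX(y_t)Y_t$ for all $X\in L$. By the dual basis lemma, $L$ is finitely generated and projective, and the $\nabla y_t$ generate $L^*$.

The map $J\to L^*$, $jf\mapsto\nabla f$, is therefore surjective. Its kernel is $\ker\mu$, so $\mu$ induces a surjection $\wedge^nL^*\to A$. Hence each $L_\m$ has rank at least $n$. On the other hand, if $\mu(b)\notin\m$, then the images of $b_1,\dots,b_n$ generate $L^*_\m$ by (\ref{cramer}). So the rank is $n$ and the surjection is an isomorphism. We take for $\omega$ the preimage of $1$.
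\hfill$\Box$

\bigskip

\noindent{\bf Proof of Theorem \ref{T1}.} By Proposition \ref{construct} a volume pair gives a simple bracket. This bracket determines $L=L(A)$, and then $\omega$.

Conversely, let $A$ be simple, and let $I$ be the ideal generated by $\mu(\Omega,\dots,\Omega)$. We claim that $I$ is invariant. For $X=X_a$ and $h=X(1)$, define an operator $\tilde X$ on $J$ by
$$\tilde X(u\be+\alpha)=\bar X(u)\be+u\,j(h)+\cL_{\bar X}\alpha+h\alpha\qquad(u\in A,\ \alpha\in\Omega),$$
where $\cL_{\bar X}$ is the Lie derivative on $\Omega$. Then $\tilde X(jf)=j(Xf)$ and $\tilde X(uv)=\bar X(u)v+u\tilde Xv$ for $v\in J$. So the expression $X\mu(b)-\sum_i\mu(b[i\to\tilde Xb_i])$ is $A$-multilinear in $b\in J^n$, and it vanishes by (\ref{FJ}). Since $\tilde X\Omega\subset\Omega$, the claim follows. Thus $I=A$ or $I=0$.

If $I=A$, Lemmas \ref{local} and \ref{global} show that $A=\cN(L,\omega)$. For a Nambu-Poisson algebra $\be\in\ker\mu$, so this case always holds. This proves a).

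If $I=0$, then $\mu=\id\wedge\pi$, where $\pi=\{1,\cdot,\dots,\cdot\}$. The operators $X_{1,a}$ kill $1$ and are derivations of the bracket, so $\pi$ is an $(n-1)$-Nambu-Poisson bracket. It is simple, because $\pi^+$ is. If $n>3$, then $\pi$ is decomposable at every $\m$ by Lemma \ref{local}. If $n=3$ and (\ref{pl}) holds, the same is true, because locally $\pi=\pi(f,g)^{-1}H_f\wedge H_g$. In both cases $\mu$ is decomposable at every $\m$ and Lemma \ref{global} applies. By Lemma \ref{ternary}, identity (\ref{pl}) holds whenever $n=3$ and $p\neq2$. This proves b).

Let $(n,p)=(3,2)$. The algebras not yet covered are those in c). All the brackets in c) are simple generalized Nambu-Poisson brackets by Lemma \ref{ternary}. They do not come from volume pairs: a bracket of the form (\ref{vol}) satisfies (\ref{cramer}), which for $b=(\be,\delta f,\delta g)$ and $c=(\be,\delta u)$ gives (\ref{pl}).
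\hfill$\Box$

\section{Algebras of divided powers}\label{divided}

In this section $\F$ is perfect. Let $P=\F[\partial_1,\dots,\partial_m]$ be the Hopf algebra with primitive generators $\partial_i$. Its dual $\hO$ is a linearly compact algebra. The topological basis $x^{(a)}$ dual to the monomials $\partial^a$ satisfies
$$x^{(a)}x^{(b)}=\binom{a+b}{a}x^{(a+b)},\qquad\partial_ix^{(a)}=x^{(a-e_i)},$$
where $e_i$ is the $i$-th unit vector. The pairing is $\langle q,f\rangle=(qf)(0)$. We set $\deg x^{(a)}=|a|=\sum a_i$, and call the lowest degree occurring in a series its {\em order}.

If $p=0$, then $\hO=\F[[x_1,\dots,x_m]]$. If $p>0$, we denote by $\cO(N)$ the closed span of the $x^{(a)}$ with $a_i<p^{N_i}$ for all $i$, and put $T(N)=\bigoplus_i\cO(N)\partial_i$. The subalgebra $\cO(N)$ is $T(N)$-simple, since every non-zero series has an invertible derivative $\partial^af$.

The maximal ideal $\hm$ of $\hO$ carries continuous divided powers $f\mapsto f^{(r)}$, subject to the standard rules (see \cite[\S1]{S}):
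\begin{equation}\label{rules}
\begin{gathered}
(f+g)^{(r)}=\sum_{k=0}^rf^{(k)}g^{(r-k)},\qquad (ug)^{(r)}=u^rg^{(r)},\qquad f^{(r)}f^{(s)}=\binom{r+s}{r}f^{(r+s)},\\
\partial_if^{(r)}=f^{(r-1)}\partial_if\qquad\qquad(f,g\in\hm,\ u\in\hO).
\end{gathered}
\end{equation}
Moreover $(f^{(r)})^{(s)}$ is an integer multiple of $f^{(rs)}$ for $r\geq1$. If $p>0$, then $(f^{(p^k)})^{(p^l)}=f^{(p^{k+l})}$, and $u^p=u(0)^p$ for all $u\in\hO$.

\begin{remark}\label{subst}\em
Let $y_1,\dots,y_m\in\hm$ have independent linear parts. The {\em substitution}
$$\sigma:\ x^{(a)}\mapsto y^{(a)}=\prod_iy_i^{(a_i)}$$
is a continuous order-preserving automorphism of $\hO$, and
\begin{equation}\label{chain}
\partial_k(\sigma f)=\sum_i(\partial_ky_i)\,\sigma(\partial_if).
\end{equation}
We call it {\em admissible} if $y_i^{(r)}\in\cO(N)$ for all $r<p^{N_i}$. It then induces an injective, hence bijective, endomorphism of the quotient of $\cO(N)$ by the series of order $\geq r$, for each $r$. So it is an automorphism of the pair $(\cO(N),T(N))$.
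\end{remark}

For $p>0$ the space $Q$ of primitive elements of $P$ is spanned by the $\partial_i^{p^k}$, $k\geq0$. Define an additive map $V:Q\to Q$ by $V(c\partial_i)=0$ and $V(c\partial_i^{p^k})=c^{1/p}\partial_i^{p^{k-1}}$ for $k\geq1$.

\begin{lemma}\label{exp}
Let $p>0$, $y\in\hm$ and $E=\exp(ty)=\sum_rt^ry^{(r)}\in\hO[[t]]$. Then for $q\in Q$,
$$q(E)=\Big(t\,q(y)+\sum_{k\geq1}t^{p^k}\langle V^kq,y\rangle^{p^k}\Big)E .$$
\end{lemma}
{\bf Proof.} We may assume that $q=\partial^{p^l}$, where $\partial=\partial_i$. As operators, $E^{-1}\circ\partial\circ E=\partial+u$ with $u=t\,\partial y$. Jacobson's formula $(D+u)^p=D^p+u^p+D^{p-1}(u)$ holds for any derivation $D$ of a commutative algebra. By induction it gives
$$(\partial+u)^{p^l}=\partial^{p^l}+\sum_{k=0}^l\big(\partial^{p^{l-k}-1}u\big)^{p^k}.$$
Apply both sides to $1$ and use $f^p=f(0)^p$ for $f\in\hO$.
\hfill$\Box$

\begin{proposition}\label{DP}
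Let $A$ be a linearly compact local algebra with open maximal ideal $\m$ and residue field $\F$. Let $T$ be a Lie algebra of continuous derivations of $A$ which is a free $A$-module of rank $m$, and suppose that $A$ is $T$-simple. If $p=0$, then $(A,T)\cong(\hO,\bigoplus_i\hO\partial_i)$. If $p>0$, then $(A,T)\cong(\cO(N),T(N))$ for a unique $N$.
\end{proposition}
{\bf Proof.} By Lemma \ref{generate} there are $x_1,\dots,x_m\in\m$ and a basis $D_1,\dots,D_m$ of $T$ with $D_ix_k=\delta_{ik}$. The $D_i$ commute, because $[D_i,D_l]$ lies in $T$ and kills all $x_k$. The Taylor map
$$A\to\hO,\qquad f\mapsto\sum_a(D^af\bmod\m)\,x^{(a)},$$
is a continuous homomorphism which turns $D_i$ into $\partial_i$. Its kernel is $T$-invariant, hence zero. By linear compactness we may regard $A$ as a closed subalgebra of $\hO$, containing the $x_i$ and stable under the $\partial_i$. Its annihilator $I\subset P$ is an ideal and a coideal, and contains no non-zero element of degree $\leq1$.

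Let $p>0$. Denote by $U_k$ the set of $D\in\sum_i\F\partial_i$ such that $D^{p^k}+q\in I$ for some $q\in Q$ of degree less than $p^k$. Since $\F$ is perfect, $0=U_0\subset U_1\subset\cdots$ are subspaces. After a linear change of the $x_i$, we may assume that $U_k$ is spanned by the $\partial_i$ with $N_i\leq k$, for some $N$. For each $i$ with $N_i<\infty$ choose
$$q_i=\partial_i^{p^{N_i}}+(\mbox{terms of lower degree})\in I\cap Q .$$
Call a polynomial {\em reduced} if it involves only monomials $\partial^a$ with $a_i<p^{N_i}$ for all $i$. Modulo the ideal generated by the $q_i$, every polynomial is congruent to a reduced one.

We claim that $I$ contains no non-zero reduced polynomial. Otherwise let $u$ be one of minimal degree $r$; its constant term is zero. The element $\Delta u-u\otimes1-1\otimes u$ lies in $I\otimes P+P\otimes I$. It is a combination of tensor products of reduced monomials of degree less than $r$, and these monomials are independent modulo $I$. Hence $u$ is primitive. Its part of top degree is then $D^{p^k}$ with $0\neq D\in U_k$, which is not reduced. This proves the claim.

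For $p=0$, the same argument shows that a non-zero element of $I$ of minimal degree is primitive, hence linear. So $I=0$, which settles that case.

For $p>0$ the claim shows that the $q_i$ generate $I$, so that $A=\{f\in\hO\mid q_i(f)=0\mbox{ for all }i\}$. It also shows that the $q_i^{p^k}$, $k\geq0$, span $I\cap Q$. Consider the elements
$$V^kq_l\quad(1\leq k\leq N_l<\infty),\qquad q_l^{p^k}\quad(k\geq0,\ N_l<\infty),\qquad\partial_l^{p^k}\quad(k\geq0,\ N_l=\infty).$$
Their parts of top degree are the monomials $\partial_l^{p^k}$, each occurring once, so they form a basis of $Q$. This basis contains all $\partial_i$, since $V^{N_l}q_l=\partial_l$. The coordinate function of $\partial_i$ in this basis vanishes on $I\cap Q$. Hence it extends to a linear form $y_i$ on $P$ which vanishes on $I+\F1$. Thus $y_i\in\m$, and its linear part is $x_i$. By Lemma \ref{exp},
$$q_l(\exp(ty_i))=\delta_{il}\,t^{p^{N_l}}\exp(ty_i).$$
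Therefore $y_i^{(r)}\in A$ for all $r<p^{N_i}$, and the substitution $x_i\mapsto y_i$ maps $\cO(N)$ onto a closed subalgebra of $A$.

Let $u\neq0$ be a reduced polynomial and let $\partial^a$ be a monomial of top degree in $u$. Since $y^{(a)}=x^{(a)}+(\mbox{terms of higher degree})$, we have $\langle u,y^{(a)}\rangle\neq0$. So this subalgebra has zero annihilator in $P/I$ and coincides with $A$. By (\ref{chain}), $T(N)$ corresponds to $T$.

Finally, the spaces $A_r$ of series of order $\geq r$ are intrinsic: $A_1=\m$ and $A_{r+1}=\{f\in\m\mid Tf\subset A_r\}$. The series $\sum_r\dim(A_r/A_{r+1})t^r=(1-t)^{-m}\prod_{N_i<\infty}(1-t^{p^{N_i}})$ determines $N$.
\hfill$\Box$

\section{Classification of volume pairs}\label{forms}

In this section $\F$ is algebraically closed, $p>0$, and $\cO=\cO(N)$ has $m\geq2$ variables and maximal ideal $\m$. Forms are elements of $\wedge T(N)^*$, graded by $\deg dx_i=1$. Automorphisms are those of the pair $(\cO,T(N))$; they commute with $d$ and preserve the order. Put
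$$z_i=x_i^{(p^{N_i}-1)}dx_i\quad(N_i<\infty),\qquad\omega_c=(1+cx^{(\tau)})\,dx_1\wedge\dots\wedge dx_m,$$
where only $c=0$ is allowed if $N$ is not finite. Over $\hO$ we have $z_i=d\big(x_i^{(p^{N_i})}\big)$. The form $\omega_c$ is exact if and only if $c=0$, because $x^{(\tau)}$ does not occur in any $\partial_if$ with $f\in\cO$.

\subsection{Normal forms}

Let $R$ be the closure of $\m^2$. By Lucas' theorem, it is the closed span of the monomials in $\m$ other than the $x_i^{(p^k)}$, $k\geq0$. For $f,g\in\m$, the element $(fg)^{(r)}$ equals $(fg)^r/r!$ if $r<p$ and is zero otherwise. By (\ref{rules}) and continuity, $R$ is therefore stable under all divided powers of positive degree. In particular, for $w\in R$ we have $\varphi=\exp w\in\cO^\times$ and $\varphi^{-1}d\varphi=dw$.

The rules (\ref{rules}) have two more consequences which we shall use. First, for $h_i\in R$ the substitution $x_i\mapsto x_i+h_i$ is admissible, and it acts on $z_i$ by
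\begin{equation}\label{zshift}
z_i\mapsto z_i+dw,\qquad w=\sum_{k=1}^{p^{N_i}}x_i^{(p^{N_i}-k)}h_i^{(k)}\in R .
\end{equation}
Second, let $s\geq1$ and $y=\sum_lb_lx_l^{(p^{N_l-s})}+h$, where $b_l\in\F$, $h\in R$, and the sum is over the $l$ with $s\leq N_l<\infty$. Then $y^{(r)}\in\cO$ for $r<p^s$, and
\begin{equation}\label{zlin}
d\big(y^{(p^s)}\big)\in\sum_lb_l^{p^s}z_l+dR .
\end{equation}

\begin{lemma}\label{reduce}
Let $\theta=0$ or $\theta=z_i$, and let $\omega$ be a volume form. Then there are an automorphism $\sigma$, a unit $\varphi$, and scalars $a\neq0$ and $c$ such that
$$\sigma\theta+\varphi^{-1}d\varphi=\theta,\qquad\varphi^{1-n}\sigma\omega=a\,\omega_c .$$
If $\theta=0$ one can take $\varphi=1$.
\end{lemma}
{\bf Proof.} Every monomial $x^{(b)}\in\m$ other than $x^{(\tau)}$ equals $\partial_lh$ for some $l$ and some monomial $h\in R$. Indeed, choose $l$ with $b_l<p^{N_l}-1$. If $x^{(b)}$ involves only $x_l$, replace $l$ by any other index. Then $h=x^{(b+e_l)}$ lies in $\cO$ and involves at least two variables.

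Write $\omega=a(1+g+\cdots)\omega_0$, where $g$ is homogeneous of degree $r\geq1$ and the dots stand for terms of higher degree. If $N$ is finite and $r=|\tau|$, we are done. Otherwise $g=-\sum_l\partial_lh_l$ with $h_l\in R$ homogeneous of degree $r+1$. The substitution $x_l\mapsto x_l+h_l$ has Jacobian $1-g+\cdots$, so it removes $g$.

If $\theta=z_i$, we then restore $\theta$ by the transformation (\ref{gauge}) with $\varphi=\exp(-w)$, where $w$ is as in (\ref{zshift}). Since $w$ has order greater than $r$, this changes only the terms denoted by dots.

Now repeat the procedure. The substitution used in degree $r$ is the identity modulo terms of order greater than $r$, and the unit used is $1$ modulo such terms. Hence the process stops or converges. The limit substitution is admissible by the continuity of divided powers.
\hfill$\Box$

\begin{proposition}\label{volforms}
Every volume form is mapped by an automorphism to exactly one of the forms $\omega_c$, where $c=0$ if $N_m=\infty$; $c\in\{0,1\}$ if $N_1<N_m<\infty$; and $c\in\F$ if $N_1=N_m<\infty$. If multiplication by non-zero scalars is also allowed, the classes are those of $\omega_0$ and, for finite $N$, of $\omega_1$.
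\end{proposition}
{\bf Proof.} By Lemma \ref{reduce} it suffices to consider the forms $a\omega_c$. The substitution $x_i\mapsto t_ix_i$ multiplies $a$ by $\prod t_i$ and $c$ by $\prod t_i^{\tau_i}$. So we can make $a=1$. We can also make $c\in\{0,1\}$ if the $\tau_i$ are not all equal, or if $a$ is disregarded. Exactness separates $c=0$ from $c\neq0$.

It remains to show that $\sigma\omega_c=\omega_{c'}$ implies $c=c'$ when all $N_i$ are equal to $s<\infty$. Let $y_i=\sigma x_i$. By induction on $r<p^s$ we have $\sigma(x_i^{(r)})=y_i^{(r)}$, since both sides have the same differential and the same constant term. In particular $y_i^{(p^{s-1})}\in\cO$. If $x_l^{(p^k)}$ occurs in $y_i$, then $x_l^{(p^{k+s-1})}$ occurs in $y_i^{(p^{s-1})}$ by (\ref{rules}), and so $k=0$. Thus $y_i\in\sum_lb_{il}x_l+R$.

By (\ref{zlin}), $\sigma z_i\equiv\sum_lb_{il}^{p^s}z_l$ modulo exact forms. Since $\omega_c\equiv c\,z_1\wedge\dots\wedge z_m$ modulo exact forms, we get $c'=c\det(b_{il})^{p^s}$. Comparing the constant coefficients of $\sigma\omega_c$ and $\omega_{c'}$ gives $\det(b_{il})=1$.
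\hfill$\Box$

\begin{lemma}\label{oneforms}
Under automorphisms and the transformations $\theta\mapsto\theta+\varphi^{-1}d\varphi$, every closed $1$-form is equivalent to $0$ or to some $z_i$. No $z_i$ is equivalent to $0$, and $z_i$ is equivalent to $z_l$ if and only if $N_i=N_l$.
\end{lemma}
{\bf Proof.} By the K\"unneth formula, the $z_i$ are independent modulo exact forms, and a closed homogeneous $1$-form can be written as $dh+\sum c_lz_l$ with all terms of the same degree. If this is the lowest term of $\theta$, then subtracting $(1+h)^{-1}dh+\sum c_lz_l$ raises the order of $\theta$. Iterating, we get
$$\theta=\varphi^{-1}d\varphi+\sum_lc_lz_l$$
for some unit $\varphi$ and some $c_l\in\F$.

If some $c_l\neq0$, choose $i$ with $c_i\neq0$ and $s=N_i$ minimal. The substitution which sends $x_i$ to $\sum_lc_l^{1/p^s}x_l^{(p^{N_l-s})}$ and fixes the other variables is admissible. By (\ref{zlin}) it maps $z_i$ into $\sum c_lz_l+dR$. Hence $\theta$ is equivalent to $z_i$.

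The lowest term of a non-zero form $\varphi^{-1}d\varphi$ is exact, so it cannot cancel $z_i$. Therefore $p^{N_i}$ is the largest order of a form equivalent to $z_i$. This separates the classes as stated. If $N_i=N_l$, we interchange $x_i$ and $x_l$.
\hfill$\Box$

\subsection{The case of type $W$}

\begin{proposition}\label{typeW}
Let $m=n-1$. If $N$ is finite and $p$ divides $n-1$, the pairs of type $W$ with $T=T(N)$ form two gauge classes, represented by $\omega_0$ and $\omega_1$. Otherwise they form one class.
\end{proposition}
{\bf Proof.} The group $\cO^\times$ is the product of the divisible group $\F^\times$ and the group $1+\m$ of exponent $p$. So the factor $\varphi^{1-n}$ in (\ref{gauge}) ranges over $\F^\times$ if $p$ divides $n-1$, and over $\cO^\times$ otherwise. Now apply Proposition \ref{volforms}.
\hfill$\Box$

\subsection{The case of type $S$}

\begin{proposition}\label{typeS}
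Let $m=n$, and choose one index $i$ for each finite value among $N_1,\dots,N_n$. The gauge classes of pairs of type $S$ with $T=T(N)$ are represented, without repetition, by the following $(\theta,\omega)$:
\begin{itemize}
\item[a)] $(0,\omega_0)$ and $(z_i,\omega_0)$;
\item[b)] $(0,\omega_1)$, if $N$ is finite;
\item[c)] $(z_i,\omega_1)$, if $N$ is finite and $p$ divides $n-1$.
\end{itemize}
\end{proposition}
{\bf Proof.} By Lemmas \ref{oneforms} and \ref{reduce} we may assume that $\theta$ is $0$ or one of the chosen $z_i$, and that $\omega=a\omega_c$. Different choices of $\theta$ give different classes. Rescaling a variable which does not occur in $\theta$, and then using a constant $\varphi$, we get $c\in\{0,1\}$ and $a=1$. It remains to compare $(\theta,\omega_0)$ and $(\theta,\omega_1)$ for finite $N$.

If $\theta=0$, an equivalence between them has $d\varphi=0$, so $\varphi$ is constant. If $p$ divides $n-1$, then $\varphi^{1-n}$ is always constant. In both cases the exactness of $\omega$ is preserved, and the two pairs are not equivalent.

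Let $\theta=z_i$, and suppose that $p$ does not divide $n-1$. For $t\in\F$ put $h=t\prod_{l\neq i}x_l^{(\tau_l)}$. The product has $n-1\geq2$ factors, each of square zero. Hence $h\in R$ and $h^{(k)}=0$ for $k\geq2$. The substitution $x_i\mapsto x_i+h$ fixes $\omega_0$, and by (\ref{zshift}) it sends $z_i$ to $z_i+t\,d(x^{(\tau)})$. The gauge transformation with $\varphi=1-tx^{(\tau)}$ then gives $(z_i,\omega_{(n-1)t})$. Take $t=(n-1)^{-1}$.
\hfill$\Box$

\section{The classification theorem}

In a linearly compact algebra both products are assumed to be continuous, and simplicity usually refers to closed ideals. The next lemma shows that this agrees with our definition.

\begin{lemma}\label{lc}
Let $A$ be a linearly compact generalized $n$-Nambu-Poisson algebra with non-zero bracket and no non-trivial closed invariant ideals. Then $A$ is an inverse limit of finite-dimensional local algebras, its maximal ideal $\m$ is open, and $A$ is simple.
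\end{lemma}
{\bf Proof.} The continuous dual of $A$ is a cocommutative coalgebra. Such a coalgebra is a direct sum of irreducible ones, and each of these is the union of its finite-dimensional subcoalgebras \cite{Sw}. So $A$ is a product of local algebras of the required kind. Derivations kill idempotents, hence each factor is a closed invariant ideal, and there is only one factor. The closure of a proper invariant ideal is invariant and lies in $\m$, so it is zero.
\hfill$\Box$

\bigskip

\noindent{\bf Proof of Theorems \ref{T2} and \ref{T3}.} By Lemma \ref{lc} and Theorem \ref{T1}, $A=\cN(L,\omega)$. The Lie algebra $T$ of Remark \ref{types} consists of continuous derivations. Since $A$ is local, $T$ is free, of rank $m=n$ in type $S$ and $m=n-1$ in type $W$.

Let $p=0$. By Hensel's lemma the finite extension $\K=A/\m$ of $\F$ lifts to a subfield of $A$, and all derivations vanish on it. Proposition \ref{DP}, applied over $\K$, gives $A=\K[[x_1,\dots,x_m]]$ and $T=\bigoplus_iA\partial_i$. In type $S$ we have $\theta=du$ with $u\in\m$, and the gauge transformation with $\varphi=\exp(-u)$ makes $\theta=0$. For a Nambu-Poisson algebra this step is not needed. Finally, if $\omega=g\,dx_1\wedge\dots\wedge dx_m$, we take $\int_0^{x_1}g\,dx_1$ as the new first coordinate, as in \cite{CK2}. This makes $g=1$ and proves part a) of both theorems.

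Let $p>0$ and let $\F$ be algebraically closed. By Proposition \ref{DP}, $(A,T)\cong(\cO(N),T(N))$. The type and $N$ are invariant under isomorphisms and gauge transformations. Note that $(1+cx^{(\tau)})^{-1}=1-cx^{(\tau)}$. Hence the pair of type $S$ given by $(\sum\theta_idx_i,\omega_c)$ has the bracket
$$(1-cx^{(\tau)})\det(\partial_if_j+\theta_if_j)_{i,j=1}^n,$$
and the pair of type $W$ given by $\omega_c$ has the bracket (\ref{wr}) multiplied by $1-cx^{(\tau)}$. Theorem \ref{T2} b) now follows from Proposition \ref{volforms}, and Theorem \ref{T3} b) from Propositions \ref{typeW} and \ref{typeS}.

All the listed algebras are linearly compact, and they are simple by Proposition \ref{construct}.
\hfill$\Box$

\section{Nambu-Poisson superalgebras}

Let $p\neq2$, and let $\Gamma$ be the Grassmann algebra on countably many generators.

\begin{definition}
A (generalized) $n$-Nambu-Poisson superalgebra is a unital commutative associative superalgebra $A=A_{\0}\oplus A_{\1}$ with an even $n$-linear bracket, such that the Grassmann envelope $(\Gamma\otimes A)_{\0}$ is a (generalized) $n$-Nambu-Poisson algebra. Simplicity refers to $\mathbb{Z}/2\mathbb{Z}$-graded ideals.
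\end{definition}

We define $J$, $\Omega$ and $\mu$ as before, with $\be$ and $\delta$ even. The form $\mu$ is alternating in even arguments and symmetric in odd ones. Passing to the envelope shows that Lemmas \ref{ternary} and \ref{quadratic} remain true, with the signs prescribed by the sign rule. We need only one fact about these signs. Each of the two sums in (\ref{Q}) is the exterior product of a linear form and an $(n-1)$-form, evaluated on $b$. Hence, within one sum, equal odd entries $b_i$ contribute equal terms.

\bigskip

\noindent{\bf Proof of Theorem \ref{T4}.} For even $n$ the bracket (\ref{grass}) is even and super-alternating, and all $X_a$ lie in $\K\,\partial/\partial\xi$. Every term of (\ref{FJ}) vanishes, because the bracket takes values in $\K$ and is zero when an argument lies in $\K$. Simplicity is clear.

Conversely, let $A$ be simple with $A_{\1}\neq0$. Fix a maximal ideal $\m$. It contains $A_{\1}$, and we denote by $A_\m$ the localization at $A_{\0}\setminus\m$. The kernel of $A\to A_\m$ is invariant under all derivations, so $A\subset A_\m$. The operators $X_a$ extend to $A_\m$, where their $A_\m$-span is a Lie superalgebra $L_\m$. Every ideal of $A_\m$ is generated by its intersection with $A$, so $A_\m$ is $L_\m$-simple. In particular,
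\begin{equation}\label{notinv}
\mbox{the ideal }A_{\1}A_\m\mbox{ is not invariant.}
\end{equation}
As in the proof of Theorem \ref{T1}, the ideal $I$ generated by $\mu(\Omega,\dots,\Omega)$ is $A$ or $0$.

\medskip

{\em The case $I=A$.} Since $n!\neq0$ in $\F$, we can polarize in the odd arguments. So there is a tuple
$$b=(u_1,\dots,u_{n-r},\beta,\dots,\beta)\quad\mbox{with}\quad\mu(b)\notin\m,$$
where the $u_i\in\Omega$ are even and $\beta=\delta\xi$ for some $\xi\in A_{\1}$. The number $r$ is even, because $\mu(b)$ is even.

Suppose that $0<r<n$. Apply (\ref{Q}) to $b$, $\alpha=u_1$ and $\beta$, with $c$ obtained from $b$ by deleting $u_1$ and one entry $\beta$. In the first sum only the $r$ terms with $b_i=\beta$ survive. In the second only the term with $i=1$ survives. Thus $(r\pm1)\mu(b)^2=0$, which is impossible since $1\leq r\pm1\leq n$.

Suppose that $r=0$. The proof of Lemma \ref{local} does not depend on signs, so $J_\m=\bigoplus_iA_\m u_i\oplus\ker\mu_\m$. For odd $f$, the coefficients of the $u_i$ in $\delta f$ are odd. Hence $\bar X_a(f)\in A_{\1}A_\m$, contrary to (\ref{notinv}).

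So $r=n$, and $n$ is even. We have $J_\m=A_\m\beta\oplus M$, where $M=\{v\mid\mu(\beta,\dots,\beta,v)=0\}$. Let $v\in M\cap\Omega_\m$ be homogeneous. Identity (\ref{Q}) with $\alpha=v$ gives $n\mu(c,v,\beta)\mu(b)=0$, so $\mu(c,v,\beta)=0$ for all $c$. The same identity for the tuple $(w,\beta,\dots,\beta)$ then gives $\mu(c,v,w)=0$ for all $w$. The projection of $\be$ to $M$ is even and is treated as in Lemma \ref{local}. Thus $M=\ker\mu_\m$.

It follows that an element $X\in L_\m$ is determined by its value on $\beta$, that is, by $\bar X(\xi)$. For $X=X_{\xi,\dots,\xi}$ this value is invertible. Hence $L_\m=A_\m Y$, where $Y$ is odd and $\bar Y(\xi)=1$. Let $h=Y(1)$. The operator $Y^2=\bar Y^2+\bar Y(h)$ lies in $L_\m$, and $\bar Y^2(\xi)=0$. Therefore $\bar Y^2=0$ and $\bar Y(h)=0$.

Put $\K=\ker\bar Y$. The formula $f=\bar Y(\xi f)+\xi\bar Y(f)$ shows that $A_\m=\K\oplus\xi\K$. Each graded ideal $\mathfrak{a}$ of $\K$ gives an invariant ideal $\mathfrak{a}\oplus\xi\mathfrak{a}$ of $A_\m$, so $\K$ is a purely even field. Then $\m^2=0$, whence $A=A_\m=\K[\xi]$. Since $h$ is odd and lies in $\K$, it is zero. So $Y=\partial/\partial\xi$, and the bracket is $\K$-multilinear and vanishes when an argument lies in $\K$. It is therefore given by (\ref{grass}).

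\medskip

{\em The case $I=0$.} We show that this case does not occur. As before, $\mu=\id\wedge\pi$, where $(A,\pi)$ is a simple $(n-1)$-Nambu-Poisson superalgebra.

Let $n>3$. By the first case, $n-1$ is even, $A=\K[\xi]$ and $\pi(\xi,\dots,\xi)=\kappa\in\K^\times$. The even $\K$-linear operator $X=X_{\xi,\dots,\xi}$ satisfies $X(1)=\pm\kappa$ and $X(\xi)=\pm n\kappa\xi$. Apply it to $\{1,\xi,\dots,\xi\}=\kappa$ and use (\ref{FJ}). The terms containing $X(1)$ cancel, and we get $n(n-1)\kappa^2=0$, a contradiction.

Let $n=3$. Then $\pi$ satisfies the super version of (\ref{pl}). Taking all four arguments equal to an odd element $\xi$, we get $(1\pm1\pm1)\pi(\xi,\xi)^2=0$. Since $p=0$ or $p>3$, it follows that $\pi(A_{\1},A_{\1})\subset\m$. So $\pi(f,g)\notin\m$ for some even $f,g$. For odd $v$ the elements $\pi(f,v)$ and $\pi(g,v)$ are odd. Hence (\ref{pl}) gives $\pi(u,v)\in A_{\1}A_\m$ for all $u$, contrary to (\ref{notinv}).
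\hfill$\Box$

\begin{example}\label{smallp}\em
Let $2<p\leq n$ and $m=n-p+1$. Let $A=\cO(N_1,\dots,N_m)\otimes\F[\xi]$, and let $T$ be the free $A$-module with basis $\partial_1,\dots,\partial_m,\partial/\partial\xi$. In the algebra of differential forms in $dx_1,\dots,dx_m,d\xi$, the element $d\xi$ commutes with itself. The form $(d\xi)^p$ is killed by $d$ and by all contractions $\iota_X$, so these operators act on the quotient by the ideal which it generates.

In this quotient the component of degree $n+1$ is zero. The component of degree $n$ is freely generated by the even form
$$\omega=dx_1\wedge\dots\wedge dx_m\wedge(d\xi)^{p-1},$$
and $X\mapsto\iota_X\omega$ maps $T$ bijectively onto the component of degree $n-1$. Hence the proof of Proposition \ref{construct}, with $\theta=0$, applies in the Grassmann envelope. It shows that $df_1\wedge\dots\wedge df_n=\{f_1,\dots,f_n\}\omega$ defines an $n$-Nambu-Poisson superalgebra with $L(A)=T$. This superalgebra is simple, and it is not of the form $\K[\xi]$. Thus the bound $p>n$ in Theorem \ref{T4} cannot be improved.
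\end{example}

\end{document}
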